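\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\indel}{\mathrm{indel}}
\newcommand{\ped}{\mathrm{ped}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\cvp}{\textsc{GapCVP}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{How Well Can Edit Distance up to Renaming\\ Be Approximated?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The parameterized edit distance between two strings is the least number of
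  edit operations that make them equal after the letters of one of them are
  renamed. Computing it exactly is known to be $\np$-hard, and for strings of
  total length $N$ there is a trivial $N$-approximation.

  We show that the trivial algorithm is essentially optimal under a standard
  lattice assumption: for every $\eps>0$, a polynomial-time
  $N^{1-\eps}$-approximation would approximate the closest vector problem
  within a polynomial factor. We also show that approximation within
  $N^{1/3-\eps}$ is $\np$-hard. Both results hold with or without
  substitutions, and whether or not renamings must be injective. They follow
  from a reduction in which renamings express congruences modulo small
  primes, and congruences express the addition of integers.
\end{abstract}

\section{Introduction}

We consider strings in which the names of the letters carry no meaning. Two
such strings \emph{match} if some bijection of the alphabet turns one into the
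other. This notion is due to Baker~\cite{baker96} and is known as
parameterized matching. If two strings do not match, it is natural to ask how
far they are from matching. Their \emph{parameterized edit distance} is the
smallest edit distance that can be obtained by renaming the letters of the
first string.

Each half of this definition is easy to handle alone. For a fixed renaming,
the edit distance is given by dynamic programming. For a fixed alignment of
the positions, the best renaming is given by a maximum-weight bipartite
matching. Optimizing over both is
$\np$-hard~\cite{keller09,bourhis23}. This leaves the question of
approximation, where the gap in our knowledge has been almost as wide as
possible. The ratio $N$, the total length of the strings, is achieved by
testing whether the strings match and answering $N$ if they do not. Yet we know
of no earlier result that excludes even a constant ratio.

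We prove that the exponent in the trivial ratio cannot be improved, unless
lattice problems can be approximated within polynomial factors.

\subsection{Motivation}

Parameterized matching was introduced for finding duplicated code. A copied
fragment usually has its identifiers renamed and a few lines added or removed,
and the parameterized edit distance accounts for both kinds of changes. The
distance has also been used to compare theater plays, viewed as sequences of
speakers~\cite{bourhis23}. In such applications one mostly wants to tell very
similar pairs from unrelated ones, so a rough estimate would suffice. Our
results say that, in the worst case, even this task is hard.

\subsection{Our Contribution}

Our results are listed below and summarized in Table~\ref{tab:results}.

\begin{enumerate}
\item For every $\eps>0$, a polynomial-time $N^{1-\eps}$-approximation of the
  parameterized edit distance gives a polynomial-time
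  $n^{O(1/\eps)}$-approximation of the distance from a point to an
  $n$-dimensional lattice (Theorem~\ref{thm:lattice}).

\item For every $\eps>0$, it is $\np$-hard to approximate the parameterized
  edit distance within $N^{1/3-\eps}$ (Theorem~\ref{thm:np}). Here we start
  from the recently established hardness of the nearest codeword
  problem~\cite{openai26,song26}.
\end{enumerate}

Both results come from one reduction (Theorem~\ref{thm:main}). We represent an
integer by the shift between two long periodic blocks. A shift is cheap if it
is small, but it is only possible if certain letters are rotated accordingly.
Blocks that share letters are thus tied by congruences. Each congruence involves
just two integers and a tiny modulus, which might seem too weak to express
much. Our main technical step shows that polylogarithmically many such
congruences force an exact equation $a+b=c$ among integers of bounded size.

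\begin{table}
\centering
\begin{tabular}{lll}
  \toprule
  ratio & status & reference \\
  \midrule
  $1$ & $\np$-hard & \cite{keller09,bourhis23} \\
  $N^{1/3-\eps}$ & $\np$-hard & Theorem~\ref{thm:np} \\
  $N^{1-\eps}$ & as hard as $\cvp_{n^{O(1/\eps)}}$ & Theorem~\ref{thm:lattice} \\
  $N$ & polynomial time & trivial \\
  \bottomrule
\end{tabular}
\caption{\label{tab:results}Approximating the parameterized edit distance
  between strings of total length $N$.}
\end{table}

\subsection{Related Work}

Parameterized matching with mismatches was studied by Apostolico et
al.~\cite{apostolico07} and by Hazay et al.~\cite{hazay07}. There the
alignment is fixed and the problem is in $\p$. Baker~\cite{baker99} gave a
polynomial-time algorithm for a different edit distance, in which the renaming
may change from one segment to the next. Amir et al.~\cite{amir06} studied
function matching, where the renaming need not be injective.

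The closest earlier works are those of Keller et al.~\cite{keller09} and
Bourhis et al.~\cite{bourhis23}. Keller et al.\ proved that finding a longest
common parameterized subsequence is $\np$-hard, which gives hardness of our
distance when only insertions and deletions are allowed. They also gave
approximation algorithms for this maximization problem, but these do not carry
over to the distance. Bourhis et al.\ proved $\np$-completeness for the
Levenshtein distance and for function matching, and gave an algorithm that is
fixed-parameter tractable in the size of the alphabet.

Two of our tools have precedents. Faliszewski et al.~\cite{faliszewski26} use
long padding blocks, which make every wrong renaming expensive, to show that
distances between elections are hard to approximate unless \textsc{Graph
Isomorphism} is in $\p$. Our long blocks have the same purpose. Further,
Hall~\cite{hall71} and Ruzsa~\cite{ruzsa71} showed that a slowly growing
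integer sequence that preserves congruences is a polynomial. The first step in
the proof of Lemma~\ref{lem:add} is a finite version of their argument.

\section{Preliminaries}\label{sec:prelim}

An \emph{alignment} of strings $x$ and $y$ is a set of pairs $(i,j)$ of their
positions that is strictly increasing in both coordinates. The \emph{offset}
of a pair $(i,j)$ is $j-i$, and the pair is a \emph{mismatch} if
$x_i\neq y_j$. The \emph{cost} of an alignment is the number of mismatches
plus the number of unpaired positions in the two strings. The edit distance
$\ed(x,y)$ is the least cost of an alignment, and $\indel(x,y)$ is the least
cost of an alignment without mismatches. We use three standard facts: $\ed$ is
a metric; $\ed(axb,ayb)=\ed(x,y)$ for all strings $a,b$; and the numbers of
occurrences of any letter in $x$ and in $y$ differ by at most $\ed(x,y)$.

A map $\pi$ on letters acts on strings letter by letter.

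\begin{definition}
  The \emph{parameterized edit distance} between strings $x,y$ over $\Sigma$ is
  \[
    \ped(x,y)=\min\{\ed(\pi(x),y) : \pi \text{ is a bijection of } \Sigma\}.
  \]
  We define $\ped^-$ in the same way, but allowing all maps
  $\pi\colon\Sigma\to\Sigma$. We define $\ped^+$ using bijections, but with
  $\indel$ in place of $\ed$.
\end{definition}

For example, $\ed(abcab,cabca)=2$, whereas $\ped(abcab,cabca)=0$. Clearly,
$\ped^-\le\ped\le\ped^+$. Our results hold for every function $d$ with
$\ped^-\le d\le\ped^+$, which we call a \emph{variant} of $\ped$. We write
$N=|x|+|y|$. An $\alpha$-approximation algorithm for $d$ outputs a number
between $d(x,y)$ and $\alpha\cdot d(x,y)$. Baker's model also admits constant
letters, which cannot be renamed. We do not need them.

Given an alignment, we call an interval of positions of the first string
\emph{clean} if all its positions are paired, without mismatches and with a
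common offset.

\begin{observation}\label{obs:clean}
  Consider an alignment of cost $\kappa$ between two strings of equal length.
  Every offset has absolute value at most $\kappa/2$. Among any $\kappa+1$
  disjoint intervals of the first string, at least one is clean.
\end{observation}
\begin{proof}
  A pair with offset $\delta$ has at least $|\delta|$ unpaired positions on
  each side. An interval that is not clean contains an unpaired position or a
  mismatch, or else some unpaired position of the second string lies between
  the partners of two of its consecutive positions. Each unit of cost affects
  at most one of the intervals in this way.
\end{proof}

Our reductions pass through the following systems of equations.

\begin{definition}
  An \emph{additive system} consists of integer variables and of equations of
  the forms $s_u+s_v=s_w$ and $s_u=1$, where $u,v,w$ need not be distinct. Its
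  \emph{size} is the number of variables plus the number of equations. The
  \emph{load} of a solution $s$ is $\load(s)=\sum_v(1+o_v)|s_v|$, where $o_v$
  is the number of occurrences of variable $v$ in the equations.
\end{definition}

Finally, let $\theta(z)$ be the sum of $\ln p$ over the primes $p\le z$. Rosser
and Schoenfeld~\cite{rosser62} showed that $\theta(z)<1.02z$ for $z>0$ and
that $\theta(z)>0.84z$ for $z\ge101$.

\section{Renamings and Congruences}

In this section we encode systems of congruences as pairs of strings. We first
show how to combine many pairs of strings into one, so that their distances
add up under a common renaming.

Let $(x_1,y_1),\ldots,(x_q,y_q)$ be pairs of strings with $|x_g|=|y_g|$ for
each $g$, and let $K$ be a positive integer. Let $S=0^{3K+1}1^{3K+1}$, where
$0$ and $1$ are letters that may also occur in the given strings. The
\emph{$K$-join} of the pairs consists of the strings
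\[
  x=S\,x_1\,S\,x_2\cdots S\,x_q\,S
  \qquad\text{and}\qquad
  y=S\,y_1\,S\,y_2\cdots S\,y_q\,S.
\]
If $\pi$ fixes $0$ and $1$, then
$\indel(\pi(x),y)\le\sum_g\indel(\pi(x_g),y_g)$. The next lemma is an
approximate converse.

\begin{lemma}\label{lem:join}
  If a map $\pi$ satisfies $\ed(\pi(x),y)\le K$, then $\pi$ fixes $0$ and $1$,
  and
  \[
    \sum_{g=1}^q\ed(\pi(x_g),y_g)\le2\,\ed(\pi(x),y).
  \]
\end{lemma}
\begin{proof}
  Fix an optimal alignment of $\pi(x)$ and $y$, and number the copies of $S$
  from $0$ to $q$. Consider one of the two runs that make up a copy of $S$. By
  Observation~\ref{obs:clean}, one of its $K+1$ middle positions is paired
  without a mismatch, and its partner lies in the corresponding run of $y$.
  Hence $\pi$ fixes $0$ and $1$. Choose one such pair in every run. In the
  $g$-th copy of $S$, let $\delta_g$ and $\delta'_g$ be the offsets of the
  pairs chosen among the zeros and among the ones, respectively.

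  Cut the alignment right after each chosen pair. The piece that lies within
  the $g$-th copy of $S$ aligns $0^a1^b$ with $0^{a-\delta_g}1^{b+\delta'_g}$,
  for some $a,b$. By counting letters, its cost $\sigma_g$ is at least
  $\max(|\delta_g|,|\delta'_g|)$. The piece that contains $x_g$ aligns
  $1^a\pi(x_g)0^b$ with $1^{a-\delta'_{g-1}}y_g0^{b+\delta_g}$, for some other
  $a,b$. If its cost is $\kappa_g$, then the triangle inequality gives
  \[
    \ed(\pi(x_g),y_g)=\ed(1^a\pi(x_g)0^b,\,1^ay_g0^b)
    \le\kappa_g+\sigma_{g-1}+\sigma_g.
  \]
  Summing over $g$ counts each piece at most twice.
\end{proof}

\begin{definition}
  Let $T\ge3$ be an integer and let $P$ be the set of odd primes up to $T$. A
  \emph{$T$-system} consists of a set $V$ of integer variables and of
  constraints
  \[
    s_w\equiv a\,s_v+b\pmod p,
    \qquad\text{where } v,w\in V,\ p\in P,\ a\not\equiv0 \pmod p.
  \]
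  We say that such a constraint is \emph{held by} $v$. For each $p\in P$, each
  variable may hold at most two constraints modulo $p$.
\end{definition}

The alphabet of a $T$-system consists of $0$, $1$, and a letter $[v,p,r]$ for
each $v\in V$, $p\in P$, and residue $r$ modulo $p$. Every vector $s\in\Z^V$
defines a bijection $\pi_s$ of this alphabet, which fixes $0$ and $1$ and maps
$[v,p,r]$ to $[v,p,r+s_v]$.

\begin{proposition}\label{pro:strings}
  Given a $T$-system and a positive integer $K$, we can compute, in time
  polynomial in $|V|$, $T$, and $K$, strings $x,y$ of equal length
  $O(|V|KT^2)$ such that:
  \begin{enumerate}
  \item[(a)] every solution $s$ satisfies $\indel(\pi_s(x),y)\le4T\|s\|_1$;
  \item[(b)] if a map $\pi$ satisfies $\ed(\pi(x),y)\le K$, then $\pi$ agrees
    with $\pi_s$ on the alphabet of the system, for some solution $s$ with
    $\|s\|_1\le\ed(\pi(x),y)$.
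  \end{enumerate}
\end{proposition}
\begin{proof}
  For each $v\in V$ and $p\in P$, add the trivial constraint
  $s_v\equiv s_v\pmod p$, held by $v$. For $v\in V$ and $i\in\Z$ we define two
  \emph{rows}, $X_v(i)$ and $Y_v(i)$. Both start with the letter $0$. Then they
  have one letter for each constraint $s_w\equiv as_v+b\pmod p$ held by $v$, in
  a fixed order. This letter is
  \[
    [w,p,ai]\ \text{ in } X_v(i)
    \qquad\text{and}\qquad
    [w,p,ai+b]\ \text{ in } Y_v(i).
  \]
  A row has at most $1+3|P|\le2T$ letters. Let $R=(2K+1)T$ and form the
  \emph{blocks}
  \[
    x_v=X_v(1)\cdots X_v(R)
    \qquad\text{and}\qquad
    y_v=Y_v(1)\cdots Y_v(R).
  \]
  We output the $K$-join of the pairs $(x_v,y_v)$. It has the claimed length.

  If $s$ is a solution, then $\pi_s(X_v(i))=Y_v(i+s_v)$ for all $v$ and $i$. So
  $\pi_s(x_v)$ turns into $y_v$ when we delete at most $|s_v|$ rows at one end
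  and insert as many at the other. This proves~(a).

  For~(b), let $\kappa_v=\ed(\pi(x_v),y_v)$. By Lemma~\ref{lem:join}, we have
  $\pi(0)=0$ and $\sum_v\kappa_v\le2\,\ed(\pi(x),y)\le2K$. Fix $v$ and an
  optimal alignment of $\pi(x_v)$ with $y_v$. Split the block into $2K+1$
  intervals of $T$ rows each. One of them is clean. It starts with $0$, and in
  $y_v$ this letter occurs only at the start of a row. Thus the offset of the
  interval is the row length times an integer, which we take as $s_v$. We have
  $|s_v|\le\kappa_v/2$ by Observation~\ref{obs:clean}, so
  $\|s\|_1\le\ed(\pi(x),y)$.

  For $T$ consecutive values of $i$ we have $\pi(X_v(i))=Y_v(i+s_v)$. Take a
  constraint held by $v$, with data $w,p,a,b$. As $p\le T$ and
  $a\not\equiv0\pmod p$, the numbers $ai$ cover all residues modulo $p$. Hence
  \begin{equation}\label{eq:rotation}
    \pi([w,p,r])=[w,p,r+as_v+b]\qquad\text{for all } r.
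  \end{equation}
  Applied to the trivial constraints, \eqref{eq:rotation} shows that $\pi$
  agrees with $\pi_s$. Applied to any other constraint, it then gives
  $s_w\equiv as_v+b\pmod p$. So $s$ is a solution.
\end{proof}

\begin{example}
  Consider the constraint $s_w\equiv2s_v+1\pmod3$, and write $A,B,C$ for
  $[w,3,0]$, $[w,3,1]$, $[w,3,2]$. In successive rows, the letters for this
  constraint read $CBACBA\cdots$ in $x_v$ and $ACBACB\cdots$ in $y_v$. We can
  make them agree by shifting one row and renaming nothing, which is the
  solution $s_v=1$, $s_w=0$. We can also apply the rotation $A\to B\to C\to A$
  with no shift, which is the solution $s_v=0$, $s_w=1$.
\end{example}

\section{Addition from Congruences}

We now express the equation $s_u+s_v=s_w$ by congruences, for integers of
absolute value at most $K$. Set
\[
  D=100+\lceil7\ln(2K)\rceil
  \qquad\text{and}\qquad
  T=D^2.
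\]
Let $\Pi(k)$ be the product of the odd primes up to $k$. Since
$0.84>\ln2+1/7$, for every $k\ge D$ we have
\begin{equation}\label{eq:primorial}
  \Pi(k)>\tfrac12e^{0.84k}>\tfrac12\,2^ke^{k/7}\ge2^kK.
\end{equation}

The idea is to write down the values of two linear polynomials,
$\alpha+\beta t$ and $\beta+\alpha t$. Periodicity modulo all small primes
forces any small values to come from polynomials. Congruences between the two
sequences then force each polynomial to be the reverse of the other, which is
only possible in degree at most one.

\begin{lemma}\label{lem:add}
  Let $f_0,\ldots,f_T$ and $g_0,\ldots,g_T$ be integers of absolute value at
  most $K$. Suppose that for each odd prime $p\le T$ we have
  \begin{align}
    f_{t+p}\equiv f_t\ \text{ and }\ g_{t+p}\equiv g_t &\pmod p
      &&\text{for } 0\le t\le T-p, \label{eq:periodic}\\
    f_t\equiv t\,g_{t'} &\pmod p
      &&\text{for } 1\le t,t'<p \text{ with } p\mid tt'-1. \label{eq:reverse}
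  \end{align}
  Then $f_1=f_0+g_0$. Conversely, for all integers $\alpha,\beta$, the numbers
  $f_t=\alpha+\beta t$ and $g_t=\beta+\alpha t$ satisfy
  \eqref{eq:periodic} and~\eqref{eq:reverse}.
\end{lemma}
\begin{proof}
  The converse holds because
  $t(\beta+\alpha t')\equiv\alpha+\beta t\pmod p$ whenever $p\mid tt'-1$. We
  prove the first claim in two steps.

  \paragraph{Both Sequences Are Polynomials.}
  For $k\le T$, consider the finite difference
  $\Delta_k=\sum_{t=0}^k(-1)^{k-t}\binom kt f_t$. We have
  $|\Delta_k|\le2^kK$. If $p\le k$ is an odd prime, then
  $(X-1)^k\equiv(X-1)^{k-p}(X^p-1)\pmod p$. So, modulo $p$, the number
  $\Delta_k$ is an integer combination of the differences $f_{t+p}-f_t$ with
  $0\le t\le k-p$. By~\eqref{eq:periodic}, $\Pi(k)$ divides $\Delta_k$.
  By~\eqref{eq:primorial}, we get $\Delta_k=0$ for $D\le k\le T$. Newton's
  formula now gives $f_t=F(t)$ for $0\le t\le T$, where
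  \[
    F(X)=\sum_{k<D}\Delta_k\binom Xk.
  \]
  The polynomial $D!\,F$ has integer coefficients. The absolute values of the
  coefficients of $\binom Xk$ sum to $1$, so those of $F$ sum to less than
  $2^DK$. In the same way we obtain a polynomial $G$ with $g_t=G(t)$ and with
  the same bounds.

  \paragraph{Both Polynomials Are Linear.}
  Let
  \[
    Q(X)=D!\,X^D\bigl(F(X)-X\,G(1/X)\bigr).
  \]
  This is an integer polynomial of degree less than $2D$, whose coefficients
  have absolute value less than $2^{D+1}D!\,K$. Take a prime $p$ with
  $2D<p\le T$. For $t,t'$ as in~\eqref{eq:reverse}, we have
  \[
    Q(t)\equiv D!\,t^D(f_t-tg_{t'})\equiv0\pmod p.
  \]
  Thus $Q$ has $p-1\ge2D$ roots modulo $p$, and so $p$ divides all its
  coefficients. As $D>100$ and $\ln K\le D/7$, the logarithm of the product of
  these primes is
  \[
    \theta(D^2)-\theta(2D)>0.84D^2-2.04D>D(1+\ln D)>\ln\bigl(2^{D+1}D!\,K\bigr).
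  \]
  Hence $Q=0$, that is, $F(X)=X\,G(1/X)$. The right-hand side contains no power
  of $X$ above the first, so $F(X)=\alpha+\beta X$ for some $\alpha,\beta$. Then
  $G(X)=X\,F(1/X)=\beta+\alpha X$, and $f_1=\alpha+\beta=f_0+g_0$.
\end{proof}

Together with Proposition~\ref{pro:strings}, this gives our main reduction.

\begin{theorem}\label{thm:main}
  Let $\calA$ be an additive system of size $M$, let $K$ be a positive integer,
  and let $T=O(\log^2(2K))$ be as above. In time polynomial in $M$ and $K$ we
  can compute strings $x,y$ of equal length $O(MKT^3)$, over $O(MT^3)$ letters,
  such that:
  \begin{enumerate}
  \item[(a)] every solution $s$ of $\calA$ extends, by values of auxiliary
    variables, to a vector $\bar s$ with
    $\indel(\pi_{\bar s}(x),y)\le5T^3\,\load(s)$;
  \item[(b)] if a map $\pi$ satisfies $\ed(\pi(x),y)\le K$, then $\calA$ has a
    solution $s$ with $\|s\|_1\le K$ such that $\pi([v,p,r])=[v,p,r+s_v]$ for
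    all variables $v$ of $\calA$, all odd primes $p\le T$, and all $r$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We form a $T$-system that contains the variables of $\calA$. If $\calA$ has
  the equation $s_u=1$, then we add the constraint $s_u\equiv2s_u-1\pmod p$
  once for each $p\in P$. For each equation $s_u+s_v=s_w$, we add new variables
  $f_0,\ldots,f_T,g_0,\ldots,g_T$, the constraints \eqref{eq:periodic}
  and~\eqref{eq:reverse}, and the constraints
  \[
    s_u\equiv f_0,\qquad s_v\equiv g_0,\qquad s_w\equiv f_1\pmod p
    \qquad\text{for each } p\in P.
  \]
  Every constraint is held by the variable on its right-hand side, so each
  variable holds at most two constraints per prime. There are at most
  $(2T+2)M$ variables. We obtain $x$ and $y$ from
  Proposition~\ref{pro:strings}, and the bounds on their length and alphabet
  follow.

  For~(a), extend $s$ by setting $f_t=s_u+ts_v$ and $g_t=s_v+ts_u$ for each
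  equation $s_u+s_v=s_w$. By Lemma~\ref{lem:add}, this gives a solution
  $\bar s$ of the $T$-system. The new values for one equation have total
  absolute value at most $(T+1)^2(|s_u|+|s_v|)$. Hence
  $\|\bar s\|_1\le(T+1)^2\load(s)$, and it remains to note that
  $4T(T+1)^2\le5T^3$.

  For~(b), Proposition~\ref{pro:strings} gives a solution of the $T$-system of
  $\ell_1$-norm at most $K$ that describes $\pi$. By~\eqref{eq:primorial} we
  have $\Pi(T)>2K$. So two integers in $[-K,K]$ that agree modulo all primes in
  $P$ are equal. This yields the equations $s_u=1$. For each addition it yields
  $s_u=f_0$, $s_v=g_0$, and $s_w=f_1$, and Lemma~\ref{lem:add} gives
  $s_u+s_v=s_w$.
\end{proof}

\section{Hardness of Approximation}

We apply Theorem~\ref{thm:main} twice: first to decoding, which gives
$\np$-hardness, and then to lattices, which gives the optimal exponent.

\subsection{NP-Hardness}

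Arora et al.~\cite{arora97} proved that the binary nearest codeword problem is
$\np$-hard to approximate within any constant factor. For block length $n$,
this was improved to $n^{1/200}$ by OpenAI~\cite{openai26} and then to
$n^{1-\eps}$ by Song~\cite{song26} (see also Gao~\cite{gao26}). We state the
last result in the equivalent form of syndrome decoding.

\begin{theorem}[Song~\cite{song26}]\label{thm:song}
  For every fixed $\delta\in(0,1)$, the following promise problem is
  $\np$-hard. We are given $H\in\F_2^{r\times n}$, $b\in\F_2^r$, and a positive
  integer $k$. In a yes-instance, $Hz=b$ has a solution of Hamming weight at
  most $k$. In a no-instance, it has no solution of weight at most $n^\delta k$.
\end{theorem}

We also use Justesen's codes~\cite{justesen72}. There are constants $c\ge1$ and
$\rho\in(0,1)$ such that, for each $r$, we can compute in time polynomial in
$r$ a matrix $J\in\F_2^{m\times r}$ with $m\le cr$ for which every nonzero
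$e\in\F_2^r$ gives a vector $Je$ of weight at least $\rho m$.

\begin{theorem}\label{thm:np}
  For every $\eps\in(0,1/3)$, it is $\np$-hard to approximate $\ped$, or any of
  its variants, within the factor $N^{1/3-\eps}$.
\end{theorem}
\begin{proof}
  Fix a rational $\delta$ with $1-\eps\le\delta<1$, and take an instance
  $(H,b,k)$ from Theorem~\ref{thm:song}. Let $B=\lfloor n^\delta k\rfloor$. We
  may assume that $n$ is large, that $1\le r\le n$, and that $B\le n$. Indeed,
  Gaussian elimination removes redundant rows, and it decides the instance if
  the system is inconsistent or $B>n$.

  \paragraph{Construction.}
  Replace $Hz=b$ by the $m=O(n)$ parity checks $JHz=Jb$. For each check
  $g\in\{1,\ldots,m\}$ we build an additive system $\calA_g$ of size $O(n)$.
  Every $\calA_g$ contains all the variables $z_1,\ldots,z_n$, and its other
  variables are private. It computes, along a balanced binary tree of
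  additions, the sum of those $z_i$ that occur in check $g$, together with a
  variable equal to $1$ if $(Jb)_g=1$. It then requires this sum to be $h+h$,
  for a new variable $h$. (If there is nothing to sum, it has no equations.)
  Thus $z\in\Z^n$ extends to a solution of $\calA_g$ exactly if $z\bmod2$
  satisfies check $g$.

  Apply Theorem~\ref{thm:main} to each $\calA_g$, with $B$ in the role of $K$,
  to get strings $x_g,y_g$ of length $O(n^2\log^6n)$. All auxiliary variables
  are private to $g$, whereas the letters $0$, $1$, and $[z_i,p,\cdot]$ are
  shared. Let $K=\lfloor\rho mB/2\rfloor$, and let $x,y$ be the $K$-join of the
  pairs $(x_g,y_g)$. As $K=O(n^2)$, we have $N=O(n^3\log^6n)$.

  \paragraph{A Light Solution Gives a Small Distance.}
  Let $z\in\{0,1\}^n$ have weight at most $k$ and satisfy $Hz=b$. In the tree of
  $\calA_g$, the values on each level are nonnegative and sum to at most $k+1$.
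  Each variable occurs at most twice, so the resulting solution of $\calA_g$
  has load $O(k\log n)$. The bijections given by Theorem~\ref{thm:main}(a) for
  different $g$ agree on the shared letters. They combine into one bijection,
  which shows that
  \[
    \ped^+(x,y)=O(mk\log^7n).
  \]

  \paragraph{A Small Distance Gives a Light Solution.}
  Suppose that $\ed(\pi(x),y)\le K$ for some map $\pi$. Call $g$ \emph{good} if
  $\ed(\pi(x_g),y_g)\le B$. By Lemma~\ref{lem:join}, these distances sum to at
  most $2K\le\rho mB$. So fewer than $\rho m$ indices are not good and, in
  particular, some index is good.

  For each good $g$, Theorem~\ref{thm:main}(b) gives a solution of $\calA_g$ of
  $\ell_1$-norm at most $B$. Its value at $z_i$ is determined, modulo each
  $p\in P$, by the action of $\pi$ on the shared letters. As $\Pi(T)>2B$, all
  good indices yield the same vector $z\in\Z^n$. Let $\hat z=z\bmod2$. This
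  vector satisfies all good checks, so $J(H\hat z-b)$ has weight less than
  $\rho m$. Hence $H\hat z=b$. The weight of $\hat z$ is at most
  $\|z\|_1\le B$. Consequently, for a no-instance we have
  \[
    \ped^-(x,y)>K=\Omega(mkn^\delta).
  \]

  The two bounds differ by a factor $\Omega(n^{1-\eps}/\log^7n)$. For large $n$
  this exceeds $N^{1/3-\eps}=O(n^{1-3\eps}\log^2n)$.
\end{proof}

The reduction is deterministic and uses Theorem~\ref{thm:song} as a black box.
For any $\delta$, it turns hardness of decoding within $n^\delta$ into hardness
of $\ped$ within $N^{\delta/3-\eps}$. In particular, the bound
of~\cite{openai26} already suffices for some polynomial factor.

\subsection{Optimality of the Trivial Algorithm}

In $\cvp_\gamma$ we are given a basis $b_1,\ldots,b_n$ of a lattice in
$\mathbb{Q}^n$, a target $t\in\mathbb{Q}^n$, and a positive rational radius. In
a yes-instance, the Euclidean distance from $t$ to the lattice is at most the
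radius. In a no-instance, it exceeds $\gamma$ times the radius.

The best known polynomial-time algorithms need
$\gamma=2^{O(n\log\log n/\log n)}$~\cite{schnorr87,ajtai01}, and it is widely
conjectured that no polynomial $\gamma$ is achievable. An algorithm for
$\cvp_\gamma$ also approximates the shortest vector problem within
$\gamma$~\cite{goldreich99}, and the hardness of the latter for polynomial
$\gamma$ is a basic assumption of lattice-based cryptography~\cite{regev09}.
The conjecture is not known to follow from $\p\ne\np$, and for $\gamma$ above a
constant times $\sqrt n$ the problem is in
$\np\cap\mathrm{coNP}$~\cite{aharonov05}.

We turn an instance of $\cvp$ into an additive system in two routine steps.
The first one bounds the size of the numbers in terms of the dimension alone.

\begin{lemma}\label{lem:cvp}
  Given an instance of $\cvp$ of dimension $n$ and radius $1$, in polynomial
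  time we can either conclude that the distance exceeds $1$, or compute a system
  of $n$ linear equations in $O(n^2)$ unknowns, with integer coefficients of
  $O(n)$ bits, such that:
  \begin{enumerate}
  \item[(a)] if the distance is at most $1$, then there is an integer solution
    of $\ell_1$-norm $O(n^2)$;
  \item[(b)] if there is an integer solution of $\ell_1$-norm $\mu$, then the
    distance is at most $\sqrt n\,(\mu+1)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  First make the basis LLL-reduced~\cite{lll82}. Babai~\cite{babai86} showed
  that, in such a basis, the angle between each vector and the span of the
  others has sine at least $(\sqrt2/3)^n$. Hence, for all real
  $\lambda_1,\ldots,\lambda_n$ and each $i$, we have
  $|\lambda_i|\,\|b_i\|\le3^n\|\sum_j\lambda_jb_j\|$. Subtracting a lattice
  vector from $t$, we may assume that $t=\sum_i\tau_ib_i$ with
  $|\tau_i|\le1/2$.

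  Suppose that $\|\sum_i\alpha_ib_i-t\|\le1$ for some integers $\alpha_i$. Then
  $|\alpha_i-\tau_i|\,\|b_i\|\le3^n$. Since $|\tau_i|\le|\alpha_i-\tau_i|$, we
  get
  \[
    \|t\|\le n3^n
    \qquad\text{and}\qquad
    |\alpha_i|\,\|b_i\|\le2\cdot3^n.
  \]
  So we may reject if $\|t\|>n3^n$, and we may discard every $b_i$ longer than
  $2\cdot3^n$. For each remaining $b_i$, let $v_i=m_ib_i$, where $m_i=1$ if
  $\|b_i\|\ge1/2$, and otherwise $m_i$ is a power of two with
  $1/2\le\|v_i\|\le1$. Let $h=2n+3$. Rounding each $\alpha_i/m_i$ to a nearest
  integer $\beta_i$ gives
  \begin{equation}\label{eq:beta}
    |\beta_i|\le4\cdot3^n+\tfrac12<2^h
    \qquad\text{and}\qquad
    \Bigl\|\sum_i\beta_iv_i-t\Bigr\|\le1+\tfrac n2\le2n.
  \end{equation}

  Let $\hat v_i=\lfloor2^hv_i\rfloor$ and $\hat t=\lfloor2^ht\rfloor$, rounded
  in each coordinate. Their entries have $O(n)$ bits. Every integer vector
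  $\beta$ satisfies
  \begin{equation}\label{eq:round}
    \Bigl\|\Bigl(\sum_i\beta_i\hat v_i-\hat t\Bigr)
      -2^h\Bigl(\sum_i\beta_iv_i-t\Bigr)\Bigr\|_\infty\le\|\beta\|_1+1.
  \end{equation}
  We output the following system, in unknowns $\xi_{ik}\in\Z$ and
  $\eta_k\in\Z^n$:
  \[
    \sum_i\sum_{k=0}^{h-1}2^k\xi_{ik}\,\hat v_i-\hat t=\sum_{k=0}^{h}2^k\eta_k.
  \]

  For~(a), take $\beta$ as in~\eqref{eq:beta}, and let $\xi_{ik}$ be the binary
  digits of $|\beta_i|$, multiplied by the sign of $\beta_i$.
  By~\eqref{eq:round}, the entries of the left-hand side have absolute value at
  most $3n2^h$. So we can choose $\eta_k\in\{-1,0,1\}^n$ for $k<h$ and
  $\|\eta_h\|_\infty\le3n$. This solution has $\ell_1$-norm $O(n^2)$.

  For~(b), let $\beta_i=\sum_k2^k\xi_{ik}$. Then
  $\|\beta\|_1\le2^h\|\xi\|_1$ and
  $\|\sum_i\beta_i\hat v_i-\hat t\|_\infty\le2^h\|\eta\|_1$.
  By~\eqref{eq:round}, the lattice vector $\sum_i\beta_iv_i$ differs from $t$ by
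  at most $\mu+1$ in each coordinate.
\end{proof}

\begin{lemma}\label{lem:linear}
  Consider a linear system with at most $L$ equations and at most $L$ unknowns,
  whose coefficients and constant terms are integers of absolute value less
  than $2^L$. In polynomial time we can compute an additive system of size
  $O(L^3)$ that contains these unknowns and has the following properties. Each
  of its solutions restricts to a solution of the linear system. Each integer
  solution $\xi$ of the linear system extends to a solution of load
  $O(L^3(\|\xi\|_1+1))$.
\end{lemma}
\begin{proof}
  Add a variable $\xi_0$ with the equation $\xi_0=1$, and a variable $o$ with
  the equation $o+o=o$, which makes it zero. Each linear equation now has the
  form $\sum_ia_i\xi_i=0$. Write $a_i=\sum_{k<L}2^ka_{ik}$ with
  $a_{ik}\in\{-1,0,1\}$, and let $e_k=\sum_ia_{ik}\xi_i$. The equation holds if
  and only if there are integer carries $c_0,\ldots,c_L$, with $c_0=c_L=0$, such
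  that
  \begin{equation}\label{eq:carry}
    c_k+e_k=c_{k+1}+c_{k+1}\qquad\text{for } 0\le k<L.
  \end{equation}
  Indeed, multiplying \eqref{eq:carry} by $2^k$ and summing gives
  $\sum_k2^ke_k=0$. Conversely, if this sum is zero, then
  $c_k=2^{-k}\sum_{j<k}2^je_j$ is an integer of absolute value at most
  $\|\xi\|_1+1$, and these carries satisfy~\eqref{eq:carry}.

  We express each equation~\eqref{eq:carry} by $O(L)$ additions, with new
  variables for the partial sums. (A subtraction $w=u-v$ is written as
  $w+v=u$.) There are $O(L^3)$ additions in total, and in the extension just
  described all values have absolute value at most $2(\|\xi\|_1+1)$.
\end{proof}

\begin{theorem}\label{thm:lattice}
  Let $\eps\in(0,1)$ and $C=\lceil16/\eps\rceil+1$. If $\ped$, or any of its
  variants, has a polynomial-time $N^{1-\eps}$-approximation algorithm, then
  $\cvp_{n^C}$ can be solved in polynomial time. This holds even if the
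  algorithm only handles strings with at most $N^\eps$ distinct letters.
\end{theorem}
\begin{proof}
  The closest vector problem is solvable in polynomial time in every fixed
  dimension~\cite{kannan87}, so we may assume that $n$ is large. Scale the
  instance to radius $1$, and apply Lemma~\ref{lem:cvp} and then
  Lemma~\ref{lem:linear}, with $L=O(n^2)$. Unless the instance is rejected, we
  get an additive system $\calA$ of size $O(n^6)$. Let $K=n^{C-1}$. For a
  yes-instance, $\calA$ has a solution of load $O(n^8)$. For a no-instance,
  every solution of $\calA$ has $\ell_1$-norm greater than
  $n^{C-1/2}-1\ge K$.

  Apply Theorem~\ref{thm:main} to $\calA$ and $K$. Here $T^3=O(\log^6n)$ and
  $K^\eps\ge n^{16}$. For large $n$, the resulting strings satisfy
  $K\le N\le Kn^7$ and have at most $n^7\le N^\eps$ distinct letters. For a
  no-instance we have $\ped^-(x,y)>K$, so the approximation algorithm outputs a
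  number greater than $K$. For a yes-instance we have $\ped^+(x,y)\le n^9$, so
  it outputs at most
  \[
    N^{1-\eps}n^9\le K^{1-\eps}n^{16}\le K.
  \]
  Comparing the output with $K$ decides the instance.
\end{proof}

The same proof turns a randomized approximation algorithm into a randomized
algorithm for $\cvp_{n^C}$.

\section{Conclusions}

We have determined the exponent of the best polynomial-time approximation ratio
for the parameterized edit distance: it is $1$, provided that the closest
vector problem cannot be approximated within a polynomial factor. Assuming only
$\p\neq\np$, we have shown that it is at least $1/3$. We do not know if
$\np$-hardness extends to every exponent below $1$.

Our strings repeat each letter many times, and the rigidity of the blocks
depends on this. It would be interesting to know whether good approximations
exist when every letter occurs a bounded number of times. Our results also
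leave open the approximability of the longest common parameterized subsequence,
since in Theorem~\ref{thm:lattice} the distances that we separate are both
small compared to the length of the strings.

\begin{thebibliography}{99}

\bibitem{aharonov05}
D.~Aharonov and O.~Regev.
\newblock Lattice problems in {NP}${}\cap{}${coNP}.
\newblock {\em Journal of the ACM}, 52(5):749--765, 2005.

\bibitem{ajtai01}
M.~Ajtai, R.~Kumar, and D.~Sivakumar.
\newblock A sieve algorithm for the shortest lattice vector problem.
\newblock In {\em Proceedings of STOC-2001}, pages 601--610, 2001.

\bibitem{amir06}
A.~Amir, Y.~Aumann, M.~Lewenstein, and E.~Porat.
\newblock Function matching.
\newblock {\em SIAM Journal on Computing}, 35(5):1007--1022, 2006.

\bibitem{apostolico07}
A.~Apostolico, P.~Erd\H{o}s, and M.~Lewenstein.
\newblock Parameterized matching with mismatches.
\newblock {\em Journal of Discrete Algorithms}, 5(1):135--140, 2007.

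\bibitem{arora97}
S.~Arora, L.~Babai, J.~Stern, and Z.~Sweedyk.
\newblock The hardness of approximate optima in lattices, codes, and systems of
  linear equations.
\newblock {\em Journal of Computer and System Sciences}, 54(2):317--331, 1997.

\bibitem{babai86}
L.~Babai.
\newblock On {L}ov\'asz' lattice reduction and the nearest lattice point
  problem.
\newblock {\em Combinatorica}, 6(1):1--13, 1986.

\bibitem{baker96}
B.~Baker.
\newblock Parameterized pattern matching: Algorithms and applications.
\newblock {\em Journal of Computer and System Sciences}, 52(1):28--42, 1996.

\bibitem{baker99}
B.~Baker.
\newblock Parameterized diff.
\newblock In {\em Proceedings of SODA-1999}, pages 854--855, 1999.

\bibitem{bourhis23}
P.~Bourhis, A.~Boussidan, and P.~Gambette.
\newblock On distances between words with parameters.
\newblock In {\em Proceedings of CPM-2023}, article~6, 2023.

\bibitem{faliszewski26}
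P.~Faliszewski, P.~Skowron, A.~Slinko, K.~Sornat, S.~Szufa, and N.~Talmon.
\newblock How similar are two elections?
\newblock arXiv:2601.19716, 2026.

\bibitem{gao26}
S.~Gao.
\newblock Mathematics and efficiency of {S}ong's {CVP} hardness reduction.
\newblock arXiv:2610.39211, 2026.

\bibitem{goldreich99}
O.~Goldreich, D.~Micciancio, S.~Safra, and J.-P. Seifert.
\newblock Approximating shortest lattice vectors is not harder than
  approximating closest lattice vectors.
\newblock {\em Information Processing Letters}, 71(2):55--61, 1999.

\bibitem{hall71}
R.~Hall.
\newblock On pseudo-polynomials.
\newblock {\em Mathematika}, 18:71--77, 1971.

\bibitem{hazay07}
C.~Hazay, M.~Lewenstein, and D.~Sokol.
\newblock Approximate parameterized matching.
\newblock {\em ACM Transactions on Algorithms}, 3(3), 2007.

\bibitem{justesen72}
J.~Justesen.
\newblock A class of constructive asymptotically good algebraic codes.
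\newblock {\em IEEE Transactions on Information Theory}, 18(5):652--656, 1972.

\bibitem{kannan87}
R.~Kannan.
\newblock Minkowski's convex body theorem and integer programming.
\newblock {\em Mathematics of Operations Research}, 12(3):415--440, 1987.

\bibitem{keller09}
O.~Keller, T.~Kopelowitz, and M.~Lewenstein.
\newblock On the longest common parameterized subsequence.
\newblock {\em Theoretical Computer Science}, 410(51):5347--5353, 2009.

\bibitem{lll82}
A.~Lenstra, H.~Lenstra, and L.~Lov\'asz.
\newblock Factoring polynomials with rational coefficients.
\newblock {\em Mathematische Annalen}, 261:515--534, 1982.

\bibitem{openai26}
OpenAI.
\newblock Closest vector problem.
\newblock Chapter~7 (Corollary~15) of a research report, August 2026.

\bibitem{regev09}
O.~Regev.
\newblock On lattices, learning with errors, random linear codes, and
  cryptography.
\newblock {\em Journal of the ACM}, 56(6), 2009.

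\bibitem{rosser62}
J.~Rosser and L.~Schoenfeld.
\newblock Approximate formulas for some functions of prime numbers.
\newblock {\em Illinois Journal of Mathematics}, 6(1):64--94, 1962.

\bibitem{ruzsa71}
I.~Ruzsa.
\newblock On congruence-preserving functions.
\newblock {\em Matematikai Lapok}, 22:125--134, 1971.
\newblock In Hungarian.

\bibitem{schnorr87}
C.~Schnorr.
\newblock A hierarchy of polynomial time lattice basis reduction algorithms.
\newblock {\em Theoretical Computer Science}, 53:201--224, 1987.

\bibitem{song26}
Song.
\newblock Hardness of {E}uclidean closest vector within $n^{1/2-\epsilon}$ and
  binary nearest codeword within $n^{1-\epsilon}$.
\newblock Preprint, 2026.

\end{thebibliography}

\end{document}
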